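\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{\sc Remarks}

\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\id{{\rm id}}
\newcommand\res{{\rm res}}
\newcommand\Diff{{\rm Diff}}
\newcommand\Map{{\rm Map}}
\newcommand\SO{{\rm SO}}
\newcommand\SU{{\rm SU}}

\title{On finite symmetries of manifolds without circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a closed smooth manifold $W$ and a large prime $q$, we construct
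a fiber bundle over $W$ to which all smooth actions of finite groups
of order prime to $q$ lift, and whose total space is a closed manifold
with no non-trivial continuous circle action. In particular, the
diffeomorphism group of a closed manifold can fail to be Jordan even
though no compact connected Lie group acts non-trivially on it.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A group is called \emph{Jordan} if its finite subgroups contain abelian
subgroups of bounded index. Ghys asked whether the diffeomorphism group
of every closed manifold is Jordan. Csik\'os, Pyber and Szab\'o showed
that it is not for $T^2 \times S^2$ (see \cite{CPS1}); they used finite
Heisenberg groups, as Zarhin had done for birational maps in \cite{Za}.
Many further examples are due to Mundet i Riera and to D.~R.~Szab\'o
(see \cite{Mu1,Sz}). No characterization of the manifolds that occur
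is known (see the survey \cite[Section 2]{Mu3}).

All these examples are products of a torus with a manifold on which a
compact semisimple Lie group acts, and the finite groups are built from
that action. This raises a basic question: does the failure of the
Jordan property force an action of $\SU(2)$ or $\SO(3)$, or at least
of the circle? More generally, can a family of finite groups be so rich
that any closed manifold on which all its members act must have a
continuous symmetry? The heuristic that large finite groups of symmetries
behave like connected ones, and its limits, are discussed in
\cite[Section 3]{Mu3}.

The closest earlier results concern abelian groups. Cappell, Weinberger
and Yan constructed closed aspherical manifolds with no circle action,
on which arbitrarily large cyclic groups act freely
(see \cite{CWY} and \cite{Mu2}). Likewise, the connected sum of a torus
and an exotic sphere has large finite abelian groups of diffeomorphisms,
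but no non-trivial smooth circle action (see \cite{AB,Mu2}). In both
cases the finite groups imitate translations along loops that are central
in the fundamental group. By contrast, the center of a Heisenberg group
acts on $T^2 \times S^2$ by rotating the spheres. The fundamental group
does not see these rotations, so a different obstruction is needed.

In this paper, we answer the first question in the negative, and also
the second one for families whose orders avoid some large prime.
Let $W$ be a closed connected smooth manifold and $q > 10 \dim W + 8$
a prime. Our main result (Theorem \ref{thm:main}) provides a smooth fiber
bundle $M \to W$ such that every smooth action on $W$ of a finite group
of order prime to $q$ lifts to $M$, while no closed topological manifold
homotopy equivalent to $M$ has a non-trivial continuous circle action.

Section \ref{sec:obstruction} gives a cohomological obstruction to circle
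actions (Proposition \ref{prop:obstruction}). It combines two known
principles. Classes pulled back from a suitable fundamental group
behave like classes on the orbit space; this goes back to Conner and
Raymond and to Browder and Hsiang (see \cite{CR,BH}). Relations in the
cohomology ring deform to equivariant relations, which constrain the
fixed points; Puppe used this to find manifolds with little symmetry
(see \cite{Pu}). The point here is to obtain an obstruction that holds
in the presence of an arbitrary manifold $W$.

In Section \ref{sec:bundles}, we construct a fiber bundle over a sphere
which is unchanged by pull-back under self-maps of degree $1$ modulo $q$,
and to whose pull-backs the obstruction applies
(Proposition \ref{prop:pullback}).

The main theorem is deduced in Section \ref{sec:lifting}, by pulling back
this bundle under invariant maps to the sphere. Equivariant vector bundles
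on tori are produced in a similar way in \cite{Mu1}. We obtain a closed
manifold of dimension $56$ with no circle action, whose diffeomorphism
group is not Jordan (Corollary \ref{cor:heisenberg}). In fact, such a
manifold exists over any given non-Jordan one (Corollary \ref{cor:any}).

\bigskip

\noindent
{\bf Notation and conventions.}
Unless stated otherwise, a \emph{manifold} is smooth, closed and connected,
and a \emph{topological manifold} is closed and connected. We use \v{C}ech
cohomology, with integer coefficients when none are indicated. A class,
its pull-backs and its reductions modulo a prime are denoted by the
same letter.

We denote the circle group by $T$, and a generator of $H^2(BT)$ by $t$.
If a compact Lie group $G$ acts on a space $X$, then $X^G$ is the fixed
point set, $X_G := (X \times EG)/G$ is the Borel construction, and
$H^*_G(X) := H^*(X_G)$. An \emph{equivariant extension} of $u \in H^*(X)$
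is a class $\hat u \in H^*_G(X)$ that restricts to $u$.

For a complex vector bundle $V$ of rank $r$, let $\bP(V)$ be the bundle
of lines in $V$ and $y := c_1(\cO(1))$. Recall that $H^*(\bP(V))$ is free
over the cohomology of the base, with basis $1, y, \ldots, y^{r-1}$, and
\begin{equation}\label{eqn:chern}
y^r + c_1(V) y^{r-1} + \cdots + c_r(V) = 0.
\end{equation}

\section{An obstruction to circle actions}
\label{sec:obstruction}

All actions in this section are only assumed to be continuous.
We start with three standard lemmas, and include their short proofs.

\begin{lemma}\label{lem:top}
Let $G$ be a cyclic group of odd prime order $q$, acting on an orientable
topological manifold $X$ of dimension $n$. If $u \in H^n_G(X;\bF_q)$
restricts to zero in $H^n_G(X^G;\bF_q)$, then it restricts to zero
in $H^n(X;\bF_q)$.
\end{lemma}

\begin{proof}
Let $\Omega := X \setminus X^G$. The class $u$ comes from
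$$
H^n_G(X,X^G;\bF_q) \cong H^n(X/G,X^G;\bF_q) \cong H^n_c(\Omega/G;\bF_q)
$$
(see \cite[Chapter VII, Section 1]{Br}). So its image in $H^n(X;\bF_q)$
is obtained from some $v \in H^n_c(\Omega/G;\bF_q)$ by pulling back to
$\Omega$ and extending by zero. Since $q$ is odd, $\Omega \to \Omega/G$
is a covering of degree $q$ of oriented, possibly non-compact, manifolds.
Hence the value of that image on the fundamental class of $X$ is
$q \int_{\Omega/G} v = 0$.
\end{proof}

\begin{lemma}\label{lem:aspherical}
Let $B$ be an aspherical manifold whose fundamental group $\pi$ has trivial
center. Let $X$ be a topological manifold with an action of $T$, and
$\varphi : X \to B$ a map which is surjective on fundamental groups.
Then $\varphi$ extends, up to homotopy, to a map
$\hat\varphi : X_T \to B$. For any finite subgroup $G \subset T$,
the composite
$$
X^G \times BG \longrightarrow X_T
\stackrel{\hat\varphi}{\longrightarrow} B
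$$
is homotopic to the projection onto $X^G$ followed by $\varphi$.
\end{lemma}

\begin{proof}
Let $\tilde X \to X$ be the pull-back of the universal cover of $B$.
This is a connected principal $\pi$-bundle. The action of $\bR$ through
$\bR \to T$ lifts to an action on $\tilde X$ that commutes with $\pi$.
The class of an orbit is central in $\pi_1(X)$, so its image in $\pi$
is central, and hence trivial. Thus the lifted action factors through $T$.
This yields a principal $\pi$-bundle $\tilde X_T \to X_T$; let
$\hat\varphi$ be its classifying map.

The group $G$ acts on the fiber of $\tilde X$ at any point of $X^G$,
commuting with $\pi$. This action is given by a homomorphism $G \to \pi$,
which is trivial as $\pi$ is torsion-free. So the pull-back of $\tilde X_T$
to $X^G \times BG$ is $\tilde X_{\vert X^G} \times BG$, which gives
the second assertion.
\end{proof}

An action $\mu : T \times X \to X$ defines a derivation $\partial$
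of degree $-1$ of $H^*(X)$, and of $H^*(X;\bQ)$, by the formula
$\mu^* u = 1 \times u + \theta \times \partial u$, where $\theta$
generates $H^1(T)$.

\begin{lemma}\label{lem:gysin}
The kernel of the restriction $H^*_T(X) \to H^*(X)$ is $t H^*_T(X)$,
and $\partial$ vanishes on its image. Every $u \in H^2(X)$ such that
$\partial u = 0$ has an equivariant extension.
\end{lemma}

\begin{proof}
The circle bundle $X \times ET \to X_T$ has the Gysin sequence
$$
H^{i-2}_T(X) \stackrel{t}{\longrightarrow} H^i_T(X)
\longrightarrow H^i(X) \stackrel{I}{\longrightarrow} H^{i-1}_T(X).
$$
Its pull-back to $X$ is $T \times X$, mapped to the total space by the
action. So $I$ followed by the restriction to $H^{i-1}(X)$ equals
$\pm \partial$. For $i = 2$ this restriction is injective, by the
same sequence.
\end{proof}

We now apply these lemmas to certain bundles of projective lines.
Consider the following data, where $q$ is an odd prime:

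\begin{itemize}
\item orientable aspherical manifolds $A$ and $C$, whose fundamental groups
have trivial center, with $H^1(A) = H^2(A) = 0$;

\item an orientable manifold $Z$, and a map $Z \to C$ which is surjective
on fundamental groups;

\item classes $d \in H^4(A)$ and $y \in H^2(Z)$, and a torsion class
$\gamma \in H^2(C)$;

\item a complex vector bundle $E$ of rank $2$ on $A \times Z$, such that
$c_1(E) = 0$ and $c_2(E) = \lambda(d + \gamma y)$ for some integer
$\lambda$ prime to $q$.
\end{itemize}

Let $M := \bP(E)$, $n := \dim M$, and $x := c_1(\cO(1)) \in H^2(M)$.
By (\ref{eqn:chern}) and the K\"unneth formula, we have
\begin{equation}\label{eqn:relation}
x^2 + \lambda(d + \gamma y) = 0,
\end{equation}
\begin{equation}\label{eqn:low}
H^1(M) = H^1(Z), \qquad H^2(M) = \bZ x \oplus H^2(Z).
\end{equation}

\begin{proposition}\label{prop:obstruction}
Assume the following two conditions.

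\smallskip

\noindent
{\rm (a)} For some $r \geq 1$, we have $y^r = 0$ in $H^*(Z;\bQ)$, and
multiplication by $y^{r-1}$ is injective on $H^1(Z;\bQ)$.

\smallskip

\noindent
{\rm (b)} There exist integers $e \geq 0$ and $k > \frac{1}{4} \dim Z$,
and a class $b \in H^*(C;\bF_q)$, such that $x^e d^k b$ is a non-zero
element of $H^n(M;\bF_q)$.

\smallskip

Then every action of $T$ on a topological manifold homotopy equivalent
to $M$ is trivial.
\end{proposition}

\begin{proof}
Let $X$ be such a topological manifold. It is orientable of dimension $n$,
and we identify its cohomology with that of $M$. Suppose that $T$ acts
non-trivially on $X$. After dividing by the finite kernel, we may assume
that the action is effective. Let $G \subset T$ be the subgroup of
order $q$; then $X^G \neq X$. We will construct an equivariant extension
of $x^e d^k b$ that vanishes on $X^G$.

We first extend each factor. Lemma \ref{lem:aspherical} applies to the map
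$X \to A \times C$. Pulling back under $\hat\varphi$ yields equivariant
extensions $\hat d$, $\hat\gamma$, $\hat b$, the last one with coefficients
in $\bF_q$. In particular, $\partial d = 0$. With rational coefficients
we have $x^2 = - \lambda d$ and $y^r = 0$, whence
$$
2 x \, \partial x = 0, \qquad r y^{r-1} \partial y = 0.
$$
By (\ref{eqn:low}), the classes $\partial x$ and $\partial y$ lie in
the torsion-free group $H^1(Z)$. Since $1,x$ form a basis of $H^*(M;\bQ)$
over $H^*(A \times Z;\bQ)$, we get $\partial x = 0$. Likewise
$\partial y = 0$, in view of (a). So there are equivariant extensions
$\hat x, \hat y \in H^2_T(X)$ by Lemma \ref{lem:gysin}.

Next, we normalize $\hat x$. By (\ref{eqn:relation}) and
Lemma \ref{lem:gysin}, there exists $\xi \in H^2_T(X)$ such that
\begin{equation}\label{eqn:deformed}
\hat x^2 + \lambda (\hat d + \hat\gamma \hat y) = t \xi.
\end{equation}
The restriction of $\xi$ to $X$ has the form $\ell x + \zeta$, where
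$\ell \in \bZ$ and $\zeta \in H^2(Z)$. Replacing $\hat x$ with
$\hat x + st$, where $s \in \bZ$, replaces $\ell$ with $\ell + 2s$.
As $q$ is odd, we may assume that $q$ divides $\ell$.

Now consider the restriction to the fixed points, reduced modulo $q$:
$$
\res : H^*_T(X) \longrightarrow H^*(X^G \times BG;\bF_q)
= H^*(X^G;\bF_q) \otimes H^*(BG;\bF_q).
$$
Recall that all powers of $t$ are non-zero in $H^*(BG;\bF_q)$.
By Lemma \ref{lem:aspherical}, we have
$$
\res(\hat d) = d, \qquad \res(\hat\gamma) = \gamma, \qquad
\res(\hat b) = b.
$$
Since $H^1(BG) = 0$ and the groups $H^0(X^G)$, $H^1(X^G)$ are torsion-free,
the K\"unneth formula with integer coefficients gives
$$
H^2(X^G \times BG) = H^2(X^G) \oplus \big( H^0(X^G) \otimes H^2(BG) \big).
$$
As $\hat x$, $\hat y$ and $\xi$ are integral classes, it follows that
$$
\res(\hat x) = x + \alpha t, \qquad \res(\hat y) = y + \alpha' t, \qquad
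\res(\xi) = \zeta + \alpha'' t
$$
for some locally constant functions
$\alpha, \alpha', \alpha'' : X^G \to \bF_q$. Comparing the coefficients
of $t$ in (\ref{eqn:deformed}), we obtain
\begin{equation}\label{eqn:linear}
2 \alpha x + \lambda \alpha' \gamma = \zeta
\quad \text{in } H^2(X^G;\bF_q).
\end{equation}

Split $X^G$ into finitely many open and closed subsets on which $\alpha$
and $\alpha'$ are constant, and let $F$ be one of them. We claim that
$$
\res(\hat x^e \hat d^k \hat b) = (x + \alpha t)^e d^k b
$$
vanishes on $F$. If $\alpha = 0$ on $F$, then this class lies in
$H^n(F;\bF_q)$. That group is zero, since $F$ is a proper closed subset of
the connected topological manifold $X$. If $\alpha \neq 0$ on $F$, then
(\ref{eqn:linear}) shows that $x_{\vert F}$ is pulled back from
$H^2(Z;\bF_q)$. By (\ref{eqn:relation}), $d_{\vert F}$ is then pulled back
from $H^4(Z;\bF_q)$. Since $4k > \dim Z$, this gives $d^k_{\vert F} = 0$,
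and proves the claim.

We may thus apply Lemma \ref{lem:top} to the image of
$\hat x^e \hat d^k \hat b$ in $H^n_G(X;\bF_q)$. It yields
$x^e d^k b = 0$, contradicting (b).
\end{proof}

\section{Periodic fiber bundles over spheres}
\label{sec:bundles}

In this section, we fix an even integer $m \geq 2$ and a prime
$q > 5m + 8$. We set
$$
r := \frac{m}{2} + 1, \qquad j := 2r - 1 = m + 1,
$$
and let $k$ be the smallest integer such that $4k > 5m + 6$. Then
$4k \leq 5m + 10$, and $r$, $j$, $k$ are all smaller than $q$. We denote by
$\sigma$ a generator of $H^m(S^m)$.

We will use two aspherical manifolds. The first one is an aspherical
$4$-manifold $\Sigma$ with the integral homology of $S^4$; these exist
by a theorem of Ratcliffe and Tschantz (see \cite{RT}). The center of
$\pi_1(\Sigma)$ is trivial, as holds for any finite aspherical complex
with non-zero Euler characteristic (see \cite{Go}).

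The second one is the mapping torus $Y$ of the automorphism of $T^2$
with matrix
$$
Q := \begin{pmatrix} q+1 & q \\ 1 & 1 \end{pmatrix}.
$$
It is an orientable aspherical $3$-manifold. The center of
$\pi_1(Y) = \bZ^2 \rtimes_Q \bZ$ is trivial, since no eigenvalue of $Q$
is a root of unity. As $\det(Q - 1) = -q$, we have
$H^2(Y) \cong H_1(Y) \cong \bZ \oplus \bZ/q$. Let $\tau \in H^2(Y)$
have order $q$. Its reduction modulo $q$ is non-zero, so Poincar\'e
duality yields a class $a \in H^1(Y;\bF_q)$ such that
\begin{equation}\label{eqn:dual}
a \tau \neq 0 \quad \text{in } H^3(Y;\bF_q).
\end{equation}

\begin{lemma}\label{lem:periodic}
There exists a smooth complex vector bundle $V$ of rank $r$ on
$Y \times S^m$ with the following properties.

\smallskip

\noindent
{\rm (i)} We have $c_i(V) = 0$ for $0 < i < r$, and
$c_r(V) = \nu \tau \sigma$ for some integer $\nu$ prime to $q$.

\smallskip

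\noindent
{\rm (ii)} We have $(\id_Y \times \phi)^* V \cong V$ for every map
$\phi : S^m \to S^m$ of degree congruent to $1$ modulo $q$.
\end{lemma}

\begin{proof}
The pointed homotopy classes of maps $Y \wedge S^m \to S^{m+2}$ form
the abelian group
$$
\Pi := \pi_m \big( \Map_*(Y,S^{m+2}) \big).
$$
Precomposition with $\id_Y \wedge \phi$ acts on $\Pi$ as multiplication
by $\deg \phi$. Pulling back a generator of $H^{m+2}(S^{m+2})$ defines
a homomorphism
$$
\Pi \longrightarrow H^{m+2}(Y \wedge S^m) \cong H^2(Y).
$$
Choose a cell structure on $Y$ with a single $3$-cell. By Hopf's theorem,
a map in the kernel is null-homotopic on the $(m+2)$-skeleton of
$Y \wedge S^m$, and hence factors through the top cell $S^{m+3}$.
Since $\pi_{m+3}(S^{m+2}) = \bZ/2$, the kernel has at most two elements.

As $\dim Y = 3$, the class $\tau$ is the pull-back of a generator under
some pointed map $g : Y \to S^2$. Then $q (g \wedge \id)$ lies in the above
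kernel. So $h := 2(g \wedge \id) \in \Pi$ satisfies $qh = 0$, and its image
in $H^2(Y)$ is $2 \tau$.

By Bott's theorem, there is a complex vector bundle of rank $r$ on
$S^{2r} = S^{m+2}$ whose top Chern class is $(r-1)!$ times a generator
(see \cite[Chapter 20]{Hu}). Let $V$ be its pull-back under
$$
Y \times S^m \longrightarrow Y \wedge S^m
\stackrel{h}{\longrightarrow} S^{2r}.
$$
Then (i) holds with $\nu = \pm 2 (r-1)!$, and (ii) follows from $qh = 0$.
\end{proof}

\begin{lemma}\label{lem:su2}
Let $K$ be a finite complex of dimension at most $2q$, and $u \in H^4(K)$.
Then there is a complex vector bundle $E$ of rank $2$ on $K$ such that
$c_1(E) = 0$ and $c_2(E) = \lambda u$ for some integer $\lambda$
prime to $q$.
\end{lemma}

\begin{proof}
For an integer $s$, denote by $[s]$ the multiplication by $s$ on the
Eilenberg--MacLane space $K(\bZ,4)$. For any prime $p$, the algebra
$H^*(K(\bZ,4);\bF_p)$ is generated by the images of the fundamental class
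under Steenrod operations. So $[p]^*$ vanishes on it in positive degrees.
By induction on the length, every class of positive degree with
coefficients in a finite abelian group $\Lambda$ is killed by $[s]^*$,
for some $s$ whose prime factors divide $\vert \Lambda \vert$.

Consider the Postnikov tower of $B\SU(2)$, whose first stage is
$c_2 : B\SU(2) \to K(\bZ,4)$. For $5 \leq i \leq 2q$, the group
$\pi_i(B\SU(2)) = \pi_{i-1}(S^3)$ is finite of order prime to $q$
(see \cite{Se}). Starting from the identity of $K(\bZ,4)$, we may
therefore kill the successive obstructions to lifting by composing with
maps $[s]$, where $s$ is prime to $q$. So for some $\lambda$ prime to $q$,
the map $[\lambda]$ lifts to the $2q$-th stage of the tower. Its composite
with $u : K \to K(\bZ,4)$ then lifts to $B\SU(2)$, since $\dim K \leq 2q$.
\end{proof}

We now construct the bundle. Let $A := \Sigma^k$ and
$d := d_1 + \cdots + d_k \in H^4(A)$, where $d_i$ is the pull-back of
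a generator of $H^4(\Sigma)$ from the $i$-th factor. Let
$C := Y^j \times Y$. We number its first $j$ factors $1, \ldots, j$ and
its last factor $0$, and denote by $\tau_i$, $a_i$ the corresponding
pull-backs of $\tau$, $a$. Set
$$
\gamma := \tau_1 + \cdots + \tau_j \in H^2(Y^j), \qquad
b := a_0 a_1 \cdots a_j \in H^{j+1}(C;\bF_q).
$$

The manifold $K := A \times Y^j \times \bC\bP^{m+2}$ has dimension
$$
4k + 5m + 7 \leq 10 m + 17 < 2q.
$$
Let $\eta \in H^2(\bC\bP^{m+2})$ be the hyperplane class.
By Lemma \ref{lem:su2}, there is a smooth vector bundle $E_0$
of rank $2$ on $K$ such that
$$
c_1(E_0) = 0, \qquad c_2(E_0) = \lambda (d + \gamma \eta),
$$
where $\lambda$ is prime to $q$.

Let $P := \bP(V)$, where $V$ is as in Lemma \ref{lem:periodic}, and
$y := c_1(\cO(1)) \in H^2(P)$. Since $\dim P = 2m + 3$, there is a smooth
map $\psi : P \to \bC\bP^{m+2}$ such that $\psi^* \eta = y$. Let $E$ be
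the pull-back of $E_0$ to $A \times Y^j \times P$ under $\id \times \psi$,
and set $U := \bP(E)$. The composite
$$
U \longrightarrow A \times Y^j \times P \longrightarrow P
\longrightarrow Y \times S^m \longrightarrow S^m
$$
is a proper submersion with connected fibers, and hence a smooth fiber
bundle. Note that
\begin{equation}\label{eqn:dim}
\dim U = 4k + 5m + 8.
\end{equation}

\begin{proposition}\label{prop:pullback}
Let $W$ be an oriented manifold of dimension $m$, and $f : W \to S^m$
a smooth map of degree congruent to $1$ modulo $q$.

\smallskip

\noindent
{\rm (i)} Up to diffeomorphism over $W$, the bundle $f^*U$ does not
depend on $f$.

\smallskip

\noindent
{\rm (ii)} Every continuous action of $T$ on a topological manifold
homotopy equivalent to $f^*U$ is trivial.
\end{proposition}

\begin{proof}
Let $V_f := (\id_Y \times f)^* V$ and $P_f := \bP(V_f)$. Denote by
$\psi_f$ the composite $P_f \to P \to \bC\bP^{m+2}$. Then
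$f^*U = \bP(E_f)$, where $E_f := (\id \times \psi_f)^* E_0$.

(i) Choose a smooth map $f_1 : W \to S^m$ of degree $1$. By Hopf's theorem,
$f$ is homotopic to $\phi \circ f_1$, where $\phi : S^m \to S^m$ has the
same degree as $f$. Thus $V_f \cong V_{f_1}$ by
Lemma \ref{lem:periodic} (ii). This yields a diffeomorphism
$P_f \cong P_{f_1}$ over $Y \times W$ which preserves the class $y$.
Under this identification, $\psi_f$ and $\psi_{f_1}$ pull back $\eta$
to the same class. They are therefore homotopic, since
$\dim P_f = 2m + 3$. So $E_f \cong E_{f_1}$, which proves the assertion.

(ii) We apply Proposition \ref{prop:obstruction} to $E_f$ and
$Z := Y^j \times P_f$. The manifolds $A$ and $C$ have the required
properties, and $\gamma$ is a torsion class. The natural map
$Z \to Y^j \times Y = C$ is a fiber bundle with connected fibers, and hence
is surjective on fundamental groups. Also, $Z$ is orientable and
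$$
\dim Z = 3j + 2m + 3 = 5m + 6 < 4k.
$$
By (\ref{eqn:chern}) and Lemma \ref{lem:periodic} (i), we have
\begin{equation}\label{eqn:yr}
y^r = - \nu \, \tau_0 \, f^* \sigma.
\end{equation}
This is a torsion class, and $1, y, \ldots, y^{r-1}$ form a basis of
$H^*(Z;\bQ)$ over $H^*(C \times W;\bQ)$. So condition (a) holds.

To check condition (b), we compute modulo $q$. We have
$d_i^2 = 0$ and $\tau_i^2 = 0$ for reasons of dimension, whence
$$
d^{k+1} = 0, \qquad d^k = k! \, d_1 \cdots d_k, \qquad
\gamma^j = j! \, \tau_1 \cdots \tau_j.
$$
By (\ref{eqn:relation}), it follows that
$$
x^{2j+1} d^k b = (-\lambda)^j \, x \, (d + \gamma y)^j d^k b
= (-\lambda)^j \, x \, y^j \gamma^j d^k b.
$$
Since $j = 2r - 1$, the relation (\ref{eqn:yr}) shows that this is
a non-zero multiple of
$$
x \cdot y^{r-1} \cdot f^* \sigma \cdot d_1 \cdots d_k \cdot
\prod_{i=0}^j a_i \tau_i.
$$
Now $f^* \sigma$ generates $H^m(W;\bF_q)$, by the assumption on $\deg f$.
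Together with (\ref{eqn:dual}), this shows that the last product generates
the top cohomology of $f^*U$. So condition (b) holds with $e = 2j + 1$.
\end{proof}

\section{Lifting actions of finite groups}
\label{sec:lifting}

A group action lifts to any bundle that is pulled back under an invariant
map. Finite groups admit invariant maps to the sphere in abundance:

\begin{lemma}\label{lem:invariant}
Let $\Gamma$ be a finite group acting smoothly and effectively on an
oriented manifold $W$ of dimension $m$, preserving the orientation.
For any integer $s$, there is a $\Gamma$-invariant smooth map
$W \to S^m$ of degree $s \vert \Gamma \vert$.
\end{lemma}

\begin{proof}
As $W$ is connected, the fixed point set of any non-trivial element
of $\Gamma$ is nowhere dense. So there is a closed disk $D \subset W$
whose translates under $\Gamma$ are pairwise disjoint. Choose a smooth map
$D \to S^m$ of degree $s$ which sends a neighborhood of the boundary to
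the base point. Extend it to $\Gamma \cdot D$ by invariance, and to the
rest of $W$ by the base point. Each translate of $D$ contributes $s$
to the degree.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $W$ be a manifold of positive dimension, and $q > 10 \dim W + 8$
a prime. Then there exists a smooth fiber bundle $M \to W$, with closed
connected fibers, that has the following properties.

\smallskip

\noindent
{\rm (i)} Every smooth action on $W$ of a finite group of order prime
to $q$ lifts to a smooth action on $M$.

\smallskip

\noindent
{\rm (ii)} Every continuous action of a compact connected Lie group on
a topological manifold homotopy equivalent to $M$ is trivial.

\smallskip

If $W$ is oriented of even dimension $m$, and {\rm (i)} is required only
for orientation-preserving actions, then it suffices to take
$q > 5m + 8$, and $\dim M$ is given by {\rm (\ref{eqn:dim})}.
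\end{theorem}

\begin{proof}
We first treat the \emph{oriented case of even dimension}. Choose a smooth
map $f_1 : W \to S^m$ of degree $1$, and let $M := f_1^* U$. Then (ii)
follows from Proposition \ref{prop:pullback} (ii), since a compact
connected Lie group is generated by its circle subgroups.

Let $\Gamma$ be a finite group of order prime to $q$, acting smoothly
on $W$ and preserving the orientation. Replacing $\Gamma$ with a quotient,
we may assume that the action is effective. Choose $s$ such that
$s \vert \Gamma \vert \equiv 1$ modulo $q$, and let $f : W \to S^m$
be an invariant map of degree $s \vert \Gamma \vert$
(Lemma \ref{lem:invariant}). Then $\Gamma$ acts on
$f^* U \subset W \times U$ via
$$
g \cdot (w,u) := (g \cdot w, u),
$$
and this action lifts the given one. By
Proposition \ref{prop:pullback} (i), $f^*U$ is diffeomorphic to $M$
over $W$. This proves (i).

In the \emph{general case}, let $W' \to W$ be the bundle of half-lines
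in $TW \oplus \bR$. Its fibers are spheres of dimension $\dim W$, so $W'$
is connected of even dimension $m = 2 \dim W$. Every smooth action on $W$
lifts to $W'$ by taking differentials. Moreover, the total space of
$TW \oplus \bR$ has a canonical orientation, since the determinant of its
tangent bundle is the pull-back of $(\det TW)^{\otimes 2}$. This yields an
orientation of $W'$ which all lifted actions preserve. It remains to apply
the first case to $W'$, and to compose the resulting bundle with
$W' \to W$.
\end{proof}

Note that the lift of an effective action is effective, and the lift of
a free action is free.

\begin{corollary}\label{cor:heisenberg}
There exists a manifold $M$ of dimension $56$ such that $\Diff(M)$ is not
Jordan, and no compact connected Lie group acts continuously and
non-trivially on $M$.
\end{corollary}

\begin{proof}
For every odd prime $p$, the Heisenberg group of order $p^3$ acts smoothly
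and effectively on $W := T^2 \times S^2$ (see \cite{CPS1} and
\cite[Section 1]{Mu1}). It preserves the orientation, as its order is odd.
Apply the last assertion of Theorem \ref{thm:main} with $m = 4$ and
$q = 29$; then $k = 7$ and $\dim M = 56$. The Heisenberg group of
order $p^3$ acts effectively on $M$ for all $p \neq 2, 29$, and its abelian
subgroups have index at least $p$.
\end{proof}

The stronger failures of the Jordan property found in \cite{Mu1,Sz}
also occur without continuous symmetry:

\begin{corollary}\label{cor:large}
{\rm (i)} For every $\varepsilon > 0$, there is a manifold $M$ with no
non-trivial continuous circle action, such that for infinitely many
primes $p$, the group $\Diff(M)$ contains a non-trivial finite $p$-group
$\Gamma$ whose abelian subgroups have order at most
$\vert \Gamma \vert^{\varepsilon}$.

\smallskip

\noindent
{\rm (ii)} For every integer $\rho \geq 1$ and every sufficiently large
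prime $q$, there is a manifold $M$ with no non-trivial continuous circle
action, such that $\Diff(M)$ contains all finite nilpotent groups of class
at most $2$, rank at most $\rho$, and order prime to $q$.
\end{corollary}

\begin{proof}
Without the condition on circle actions, manifolds with these properties
are constructed in \cite[Theorem 1.1]{Mu1} for (i), and in \cite{Sz}
for (ii), where no prime is excluded. Apply Theorem \ref{thm:main} to them.
\end{proof}

More generally, we obtain:

\begin{corollary}\label{cor:any}
Let $W$ be a manifold such that $\Diff(W)$ is not Jordan. Then $W$ is the
base of a smooth fiber bundle whose total space $M$ is a manifold with no
non-trivial continuous circle action, and $\Diff(M)$ is not Jordan.
\end{corollary}

\begin{proof}
For a prime $p$, let $J(p)$ be the supremum, over all finite $p$-subgroups
of $\Diff(W)$, of the least index of an abelian subgroup. Suppose that
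all $J(p)$ are bounded by an integer $J$. Then the finite $p$-subgroups
are abelian for $p > J$, and hence every finite nilpotent subgroup of
$\Diff(W)$ has an abelian subgroup of index at most $J^J$. But the finite
subgroups of $\Diff(W)$ have nilpotent subgroups of bounded index, by
\cite[Theorem 1.4]{CPS2}. So $\Diff(W)$ is Jordan, a contradiction.

Therefore $\sup_{p \neq q} J(p) = \infty$ for all primes $q$, with at most
one exception. Now apply Theorem \ref{thm:main} with a large prime $q$
that is not exceptional.
\end{proof}

\begin{remarks}
(i) The Heisenberg actions may be taken to be free, at the cost of a larger
dimension. Indeed, the construction in \cite[Section 1]{Mu1} yields actions
on the trivial principal $\SU(2)$-bundle over $T^2$. The center acts freely
on each fiber, and the quotient by the center acts freely on $T^2$.
So one may apply Theorem \ref{thm:main} to $W = T^2 \times S^3$.

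\smallskip

\noindent
(ii) The prime $q$ is essential to our proof, since the subgroup of
order $q$ of the circle is what Proposition \ref{prop:obstruction} rules
out. We do not know whether there is a version of Theorem \ref{thm:main}
in which the actions of all finite groups lift.

\smallskip

\noindent
(iii) The manifolds $M$ have infinite fundamental group, but they are not
aspherical. So our results do not decide whether the homeomorphism group
of every closed aspherical manifold is Jordan; see \cite{Da} for positive
results on that question.
\end{remarks}

\end{document}
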